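# Chains of embedded primes and the complexity of binomial ideals

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* 13P10, 13F65, 13D02.
*Key words and phrases.* Primary decomposition, binomial ideals, Mayr-Meyer ideals, membership problem.

Let $I$ be generated by polynomials $f_1,\dots,f_t$ of degree at most $d$ in $n$ variables over a field. By the work of Hermann [H], every $f\in I$ has an expression $f=\sum r_if_i$ in which $\deg r_i-\deg f$ is at most doubly exponential in $n$. Bounds of the same shape hold for Gröbner bases [Du] and for regularity [CD]. The ideals of Mayr and Meyer [MM], and their variants in [BS], [Y] and [K], show that two exponentials are needed. All of these examples are generated by binomials.

Bayer, Huneke and Stillman asked which feature of the primary decomposition is responsible: a large number of primes, or the nature of a single one. Swanson [S1] computed the minimal components of the Mayr-Meyer ideals and ruled them out as the cause. In [S2] she placed the embedded primes in a list of doubly exponential length. Bayer and Mumford [BM] attribute such examples to embedded components of high multiplicity.

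This paper answers the question for all binomial ideals, over every field. The answer involves how deeply the associated primes are nested. Define the *tier* of an associated prime $\mathfrak p$ of $I$ as the largest $j$ for which there is a chain
$$\mathfrak p_1\subsetneq\cdots\subsetneq\mathfrak p_j=\mathfrak p$$
of associated primes of $I$. Let $\ell(I)$ be the largest tier. Thus $\ell(I)=1$ exactly when $I$ has no embedded primes. The answer has three parts.

1. *Short chains force small degrees.* For a binomial ideal $I$, the degrees in ideal membership, Gröbner bases and syzygies, and the regularity, are all bounded by
$$d^{(18n^4)^{\ell(I)+1}}$$
(Theorem 2.4). This is singly exponential when $\ell(I)$ is bounded, in particular for radical binomial ideals. Doubly exponential behavior requires a chain of associated primes of length at least a constant times $n/\log n$.

2. *One component must be bad.* Doubly exponential behavior also requires a primary component modulo which some variable is nilpotent of doubly exponential order (Theorem 2.5).

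3. *The number of primes is not the cause.* There are doubly exponential binomial ideals with at most $4n^2$ associated primes, all generated by variables (Theorem 3.3). The same construction shows that the optimal exponent of $d$ is $n^{\Theta(\ell)}$ for $5\le\ell\le\sqrt n$ (Corollary 3.4).

Singly exponential degree bounds are known for toric ideals [St] and for ideals of bounded dimension [MR]. Membership can be decided in singly exponential time for unmixed ideals [DFGS], and the decision problem for radical binomial ideals is treated in [MT]. To my knowledge the degree bounds above are new already for $\ell(I)=1$. Nothing is claimed here for non-binomial ideals, and it remains open whether $n/\log n$ can be replaced by $n$.

The proof uses the cellular ideals of Eisenbud and Sturmfels [ES], viewed as congruences as in [KaM]. Separating bounded from unbounded exponents goes back to Rackoff [R]; see also [KM]. Bounding Gröbner bases by circuits is the method of [St]. The new step is to combine these into a sequence of binomial approximations of $I$, each of which captures one more tier.

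Here is the notation. Let $R=k[x_1,\dots,x_n]$, with $k$ a field and $n\ge2$. A *binomial* is a polynomial with at most two terms. The ideal $I$ is generated by binomials $f_1,\dots,f_t$ of degree at most $d$, where $d\ge2$. We say that $I$ has *complexity at most* $\Delta$ if all of the following hold:

- for every monomial order, $I$ has a Gröbner basis of degree at most $\Delta$;
- every $f\in I$ equals $\sum r_if_i$ with $\deg r_i\le\deg f+\Delta$;
- the syzygies on $f_1,\dots,f_t$ are generated by vectors with entries of degree at most $\Delta$;
- if $I$ is homogeneous, then $\operatorname{reg}I\le\Delta$.

The following known results will be used.

**Facts:**

**0.1:** Every reduced Gröbner basis of a binomial ideal consists of binomials [ES, Section 1].

**0.2:** Call a vector $u$ *conformal* to $v$ if $u_iv_i>0$ whenever $u_i\ne0$. Let $\Lambda\subseteq\mathbb Z^N$ be a group generated by vectors with entries of absolute value at most $B$, where $B\ge 1$. Then each $v\in\Lambda$ is a non-negative real combination of at most $N$ vectors of $\Lambda$ that are conformal to $v$ and have entries of absolute value at most $N!\,B^N$. This is the decomposition into circuits [St, Chapter 4]. By Cramer's rule, each circuit is proportional to a vector of $\Lambda$ whose entries are, up to sign, maximal minors of a matrix of linearly independent generators.

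**0.3:** Let $g_1,\dots,g_N$ be a Gröbner basis of degree at most $D$ for a degree-compatible order. Every $f$ in the ideal equals $\sum q_jg_j$ with $\deg q_jg_j\le\deg f$. The syzygies on the $g_j$ are generated by the S-pair relations, whose entries have degree at most $2D$ [E, Theorem 15.10].

**0.4:** If $A$ is a matrix with $N$ rows, its $N\times N$ minors generate an ideal that annihilates $\operatorname{coker}A$ and defines its support [E, Proposition 20.7].

**0.5:** (Kollár [Ko]) Let $F$ be generated by polynomials $F_i$ of degree at most $\delta$, where $\delta\ge3$. If $h\in\sqrt F$, then $h^{\delta^n}\in F$. If $F=R$, then $1=\sum h_iF_i$ with $\deg h_iF_i\le\delta^n$.

**0.6:** Let $\operatorname{mult}_J(\mathfrak p)$ be the length of $H^0_{\mathfrak p}(R_{\mathfrak p}/JR_{\mathfrak p})$. If $J$ has a Gröbner basis of degree at most $D$ for a degree-compatible order, then
$$\sum_{\mathfrak p}\operatorname{mult}_J(\mathfrak p)\le(D+1)^n.$$
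Indeed, after homogenizing, the arithmetic degree cannot drop on passing to the initial ideal [STV]. A monomial ideal generated in degree at most $D$ has multiplicity at most $D^h$ at each monomial prime of height $h$.

Section 1 constructs the approximations and bounds their Gröbner bases. Section 2 compares them with $I$ and proves the upper bounds. Section 3 contains the examples.

## 1. Binomial approximations and their Gröbner bases

In this section we fix an integer $E\ge d$ and set
$$D=E^{6n^2}.$$
For $a\in\mathbb N^n$, let $\bar a$ be the vector with entries $\min(a_i,E)$. Inequalities between vectors are meant entrywise.

For $V\subseteq\{1,\dots,n\}$, let $R_V=R[x_i^{-1}\mid i\in V]$ and $I_V=IR_V$. Form a graph whose vertices are the exponents of the monomials of $R_V$. For each generator $f_i$ with two terms, having exponents $\alpha$ and $\beta$, and for each vertex $w$, join $w+\alpha$ to $w+\beta$. Write $a\sim_Vb$ if $a$ and $b$ lie in the same connected component. Translations by $\mathbb Z^V$ are automorphisms of this graph.

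The ideal $I_V$ is spanned over $k$ by the monomial multiples of the $f_i$, and each of these is supported on one component. Hence $R_V/I_V$ is a direct sum of vector spaces, one for each component. Within one summand, any two monomials are nonzero scalar multiples of each other; they may all be zero.

Call $a$ *$V$-bounded* if $x^a\notin I_V$ and every $b\sim_Va$ satisfies $b_i<E$ for all $i\notin V$. Set
$$Q_V=\bigl(I_V+(x_i^E\mid i\notin V)R_V\bigr)\cap R.$$
The approximation $J_E$ is the ideal generated by all binomials that lie in every $Q_V$. A binomial belongs to $J_E$ if and only if it belongs to every $Q_V$. Clearly
$$I\subseteq J_{E'}\subseteq J_E\qquad\text{for }E'\ge E.$$

**Lemma 1.1:** *Let $a,b\in\mathbb N^n$ and $0\ne\lambda\in k$.*

1. *$x^a\notin Q_V$ if and only if $a$ is $V$-bounded.*
2. *If $a$ is $V$-bounded and $x^a-\lambda x^b\in Q_V$, then $x^a-\lambda x^b\in I_V$, $a\sim_Vb$, and $b$ is $V$-bounded.*
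3. *If $a$ is $V$-bounded and $b\le a$, then $b$ is $V$-bounded. Also, $a$ is $V$-bounded if and only if $\bar a$ is.*
4. *If $a$ is $V$-bounded and $V'$-bounded, then it is $(V\cap V')$-bounded.*

*Proof:* Factoring out the $x_i^E$, $i\notin V$, removes from $R_V/I_V$ the summands whose component contains a vertex $b$ with some $b_i\ge E$, $i\notin V$. It leaves the other summands unchanged. This proves (1) and (2).

The first part of (3) holds because $Q_V$ is an ideal. If $\bar a$ is $V$-bounded, its entries outside $V$ are less than $E$. Then $a-\bar a\in\mathbb Z^V$, so $a$ is $V$-bounded.

For (4), note that $x^a\notin I_{V\cap V'}$. The component of $a$ for $V\cap V'$ is contained in its components for $V$ and for $V'$. So on it, all entries outside $V\cap V'$ are less than $E$. ∎

Thus if $x^a\notin J_E$, there is a *smallest* set $V(a)$ for which $a$ is bounded, and this set depends only on $\bar a$. The next proposition shows that membership in $J_E$ can be tested in the single localization determined by $V(a)$.

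**Proposition 1.2:** *Suppose that $x^a\notin J_E$ and $\lambda\ne0$. Then $x^a-\lambda x^b\in J_E$ if and only if $x^b\notin J_E$, $V(b)=V(a)$, and $x^a-\lambda x^b\in I_{V(a)}$.*

*Proof:* If the binomial is in $J_E$, then by Lemma 1.1(2) the vectors $a$ and $b$ are bounded for the same sets, and the three conditions follow.

Conversely, assume the conditions. If $V\supseteq V(a)$, the binomial lies in $I_V\cap R\subseteq Q_V$. If $V\not\supseteq V(a)$, neither $a$ nor $b$ is $V$-bounded, so both monomials lie in $Q_V$. ∎

Next we cut each binomial of $J_E$ into small steps. It is essential that the steps can be taken in any order.

**Proposition 1.3:** *Let $x^a-\lambda x^b\in J_E$, with $x^a\notin J_E$ and $\lambda\ne0$. There are vectors $z_1,\dots,z_q\in\mathbb Z^n$ with sum $b-a$ such that the following holds for every ordering of them. The points $a_h=a+z_1+\cdots+z_h$ lie in $\mathbb N^n$, and for suitable $\mu_h\ne0$ each binomial*
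$$x^{a_{h-1}}-\mu_hx^{a_h}$$
*is a monomial multiple of a binomial in $J_E$ of degree at most $D$. Moreover, $x^a-\lambda x^b$ is a $k$-linear combination of these $q$ binomials.*

*Proof:* Put $V=V(a)=V(b)$ and $\delta=b-a$. Let
$$L=\{l\in\mathbb Z^V\mid a\sim_Va+l\}.$$
This is a group, and translation by $L$ preserves the component of $a$.

We first bound generators of $L$. Project the component of $a$ to the coordinates outside $V$, and label each edge with its displacement in $\mathbb Z^V$. The result is a connected graph with at most $E^n$ vertices, possibly with loops and multiple edges. Its walks lift to the component of $a$, and $L$ consists of the total labels of its closed walks. The fundamental cycles of a spanning tree therefore give generators of $L$ with entries of absolute value at most
$$B=2dE^n.$$
Lifting a tree path from the image of $a$ to the image of $b$ gives a vector $\delta'\in\delta+L$ whose entries obey the same bound.

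Let $\Lambda\subseteq\mathbb Z^{n+1}$ be generated by $L\times\{0\}$ and $(\delta',1)$. Put $H=(n+1)!\,B^{n+1}$. By Fact 0.2,
$$(\delta,1)=\sum_j\alpha_jc_j,\qquad\alpha_j\ge0,$$
with at most $n+1$ vectors $c_j\in\Lambda$ that are conformal to $(\delta,1)$ and have entries of absolute value at most $H$.

Set $m_j=\max(0,\lfloor\alpha_j\rfloor-E)$. If the last entry of $c_j$ is nonzero, then $\alpha_j\le1$ and $m_j=0$. So whenever $m_j>0$, we have $c_j=(l_j,0)$ with $l_j\in L$. Define
$$\delta_0=\delta-\sum_{m_j>0} m_jl_j.$$
This vector is conformal to $\delta$, and its entries have absolute value at most $(n+1)(E+1)H$. Furthermore,
$$|\delta_{0,i}|\ge\min(|\delta_i|,E)\qquad\text{for all }i.\tag{$*$}$$
Indeed, either $\delta_{0,i}=\delta_i$, or some $c_j$ with nonzero $i$th entry has $m_j>0$. In the latter case $\alpha_j-m_j\ge E$, and there is no cancellation because the $c_j$ are conformal to $(\delta,1)$.

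Take for $z_1,\dots,z_q$ the vector $\delta_0$ and $m_j$ copies of each $l_j$, in any order. Each entry of $a_h$ lies between the corresponding entries of $a$ and $b$, so $a_h\in\mathbb N^n$.

Suppose that $\delta_0$ is not among $z_1,\dots,z_h$. Then $a_h\in a+L$, and we claim that $a_h\ge\bar a$. This is clear in the entries where $\delta_i\ge0$. Where $\delta_i<0$, inequality $(*)$ gives
$$a_{h,i}\ge b_i+|\delta_{0,i}|\ge\min(a_i,E).$$
Symmetrically, if $\delta_0$ is among $z_1,\dots,z_h$, then $a_h\in b+L$ and $a_h\ge\bar b$.

In both cases $a_h\sim_Va$, so $a_h$ is $V$-bounded. By Lemma 1.1(3), if $a_h$ is $V'$-bounded then so is $a$ or $b$, and hence $V'\supseteq V$. Therefore
$$V(a_h)=V\qquad\text{for all }h.$$

Choose $\mu_h\ne0$ with $x^{a_{h-1}}-\mu_hx^{a_h}\in I_V$. Let $w$ have entries
$$w_i=\max\bigl(0,\min(a_{h-1,i},a_{h,i})-E\bigr),$$
and put $u=a_{h-1}-w$ and $v=a_h-w$. Then $w$ is supported in $V$, so $x^u-\mu_hx^v\in I_V$. Also $\bar u=\bar a_{h-1}$ and $\bar v=\bar a_h$, so $V(u)=V(v)=V$. By Proposition 1.2, $x^u-\mu_hx^v\in J_E$.

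Since $\min(u_i,v_i)\le E$ for all $i$, this binomial has degree at most
$$nE+n(n+1)(E+1)H\le2n(n+1)(E+1)H.$$
Now $2n(n+1)\le E^{2n}$, $E+1\le E^2$, $(n+1)!\le E^{n(n+1)/2}$ and $B\le E^{n+2}$. For $n\ge2$ we have
$$2n+2+\tfrac12n(n+1)+(n+1)(n+2)\le6n^2,$$
so the degree is at most $D$.

Finally, telescoping the $q$ binomials gives $x^a-\lambda'x^b\in J_E$ for some $\lambda'$. As $x^b\notin J_E$, necessarily $\lambda'=\lambda$. ∎

Two different orderings of the steps give the two properties of $J_E$ that we need.

**Theorem 1.4:**

1. *The binomials in $J_E$ of degree at most $D$ contain a Gröbner basis of $J_E$ for every monomial order.*
2. *Let $\mathfrak m$ be an ideal generated by variables, and let $T\ge D$. Every binomial in $J_E\cap\mathfrak m^T$ lies in $\mathfrak m^{T-D}J_E$.*

*Proof:* If a monomial $x^a$ is in $J_E$, then by Lemma 1.1(3) so is its divisor $x^{\bar a}$, which has degree at most $nE\le D$. This settles both assertions for binomials whose terms lie in $J_E$.

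By Fact 0.1, it remains to consider a binomial $x^a-\lambda x^b$ as in Proposition 1.3.

For (1), suppose that $x^a>x^b$, and extend the order to $\mathbb Z^n$. The $z_h$ sum to the negative vector $b-a$, so one of them is negative. Take that one first. The resulting binomial of degree at most $D$ has an initial monomial dividing $x^a$.

For (2), let $\varphi$ be the degree in the variables of $\mathfrak m$, so that $\varphi(a),\varphi(b)\ge T$. Take first the steps with $\varphi(z_h)\ge0$, and then the others. Then $\varphi(a_h)\ge T$ for all $h$. Each of the $q$ binomials is thus an element of $J_E$ times a monomial in $\mathfrak m^{T-D}$. ∎

## 2. Large degrees require long chains of embedded primes

In this section we show that raising $E$ to a power polynomial in $n$ removes all the minimal primes from the support of $J_E/I$. Keep $E$ and $D$ as above, and set
$$K=(2D^{n+1})^n,\qquad E'=D^{3n^2}=E^{18n^4}.$$
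Since $K\le D^{2n^2}$, the numbers $D+nK$, $2K+2D$ and $(D+1)^n$ are all at most $E'$.

By Theorem 1.4, $J_E$ has a Gröbner basis $g_1,\dots,g_N$ of degree at most $D$ for a degree-compatible order. We may assume that the initial monomials are distinct, so that $N\le\binom{D+n}{n}\le D^n$.

Write $g$ and $\mathbf f$ for the row vectors of the $g_j$ and the $f_i$. By Fact 0.3 there are matrices $A'$ and $A''$, with entries of degree at most $2D$, such that the columns of $A'$ generate the syzygies on $g$, and $\mathbf f=gA''$. Then
$$J_E/I\cong\operatorname{coker}A,\qquad A=(A'\mid A'').$$
Let $F$ be the ideal of $N\times N$ minors of $A$. It is generated in degree at most $2D^{n+1}$.

**Lemma 2.1:** *If $J_E=I$, then $I$ has complexity at most $E'$.*

*Proof:* The bound on Gröbner bases is Theorem 1.4(1). For homogeneous $I$, the Taylor resolution gives $\operatorname{reg}I\le\operatorname{reg}\operatorname{in}(I)\le nD$.

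By Fact 0.4 we have $F=R$. By Fact 0.5, $1$ is a combination of the minors with coefficients of degree at most $K$. By Cramer's rule, the product of an $N\times N$ minor and a unit vector has the form $Av$, where the entries of $v$ have degree at most $2D^{n+1}\le K$. Hence $A$ has a right inverse with entries of degree at most $2K$.

Let $C$ consist of those rows of the right inverse that correspond to the columns of $A''$. Since $gA'=0$, we get $g=\mathbf fC$. Together with Fact 0.3, this gives the bound for membership.

The columns of $CA'$ and of $1-CA''$ are syzygies on $\mathbf f$, with entries of degree at most $2K+2D$. They generate all syzygies. Indeed, if $\mathbf fz=0$, then $A''z=A'w$ for some $w$, and
$$z=(1-CA'')z+CA'w.\qquad∎$$

**Proposition 2.2:** *If $\mathfrak p$ is a minimal prime of the module $J_E/I$, then $J_{E'}R_{\mathfrak p}=IR_{\mathfrak p}$.*

*Proof:* Put
$$U=\{i\mid x_i\notin\mathfrak p\},\qquad\mathfrak m=(x_i\mid i\notin U).$$
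By Fact 0.4, $\mathfrak p$ is minimal over $F$. Choose $h\notin\mathfrak p$ lying in all the other minimal primes of $F$. For $i\notin U$ we have $hx_i\in\sqrt F$, so $(hx_i)^K\in F$ by Fact 0.5. Since $F$ annihilates $J_E/I$, it follows that
$$\mathfrak m^{nK}J_ER_{\mathfrak p}\subseteq IR_{\mathfrak p}.\tag{$**$}$$

Let $b$ be a binomial in $J_{E'}$. In the rest of this proof, boundedness refers to $E'$. If the exponent of a term of $b$ is $U$-bounded, then $b\in I_U\subseteq IR_{\mathfrak p}$ by Lemma 1.1(1) and (2).

Otherwise each term of $b$ either lies in $I_U$ or is congruent modulo $I_U$ to a term divisible by some $x_i^{E'}$ with $i\notin U$. Clearing denominators, we find a monomial $x^\omega\notin\mathfrak p$ and a binomial $b'\in\mathfrak m^{E'}$, possibly zero, such that
$$x^\omega b\equiv b'\pmod I.$$
Then $b'\in J_{E'}\subseteq J_E$. By Theorem 1.4(2),
$$b'\in\mathfrak m^{E'-D}J_E\subseteq\mathfrak m^{nK}J_E.$$
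By $(**)$, the element $b'$ lies in $IR_{\mathfrak p}$, and therefore so does $b$. ∎

We now iterate. For $j\ge0$ set
$$E_j=d^{(18n^4)^j}.$$

**Theorem 2.3:** *For every $j\ge0$, the binomial ideal $J_{E_j}$ contains $I$, has a Gröbner basis of degree at most $E_{j+1}$ for every monomial order, and satisfies*
$$J_{E_j}R_{\mathfrak p}=IR_{\mathfrak p}$$
*for every associated prime $\mathfrak p$ of $I$ of tier at most $j$. The sum of $\operatorname{mult}_I(\mathfrak p)$ over these primes is at most $E_{j+1}$. In particular, so is their number.*

*Proof:* The statement about Gröbner bases is Theorem 1.4(1).

The module $T_j=J_{E_j}/I$ is a submodule of $R/I$, so its minimal primes are associated to $I$. We claim that they all have tier at least $j+1$. This is trivial for $j=0$.

Let $\mathfrak q$ be a minimal prime of $T_{j+1}$. As $T_{j+1}\subseteq T_j$, the prime $\mathfrak q$ contains a minimal prime $\mathfrak p$ of $T_j$. By Proposition 2.2, $(T_{j+1})_{\mathfrak p}=0$, so $\mathfrak p\subsetneq\mathfrak q$. By induction $\mathfrak p$ has tier at least $j+1$, and hence $\mathfrak q$ has tier at least $j+2$. This proves the claim.

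Consequently no associated prime of tier at most $j$ is in the support of $T_j$. At these primes $I$ and $J_{E_j}$ have the same multiplicity, and Fact 0.6 gives the last assertions. ∎

For $j=1$, this places an ideal with singly exponential Gröbner bases between $I$ and the intersection of its minimal components. It is the counterpart, for every binomial ideal, of the conclusion of [S1]. For $j=\ell(I)$ it gives the main theorem.

**Theorem 2.4:** *An ideal $I$ generated by binomials of degree at most $d$ in $n$ variables has complexity at most*
$$d^{(18n^4)^{\ell(I)+1}}.$$

*Proof:* Put $\ell=\ell(I)$. By Theorem 2.3, the submodule $J_{E_\ell}/I$ of $R/I$ vanishes at every associated prime of $I$. Hence it is zero, and Lemma 2.1 applies with $E=E_\ell$. ∎

The same lemma bounds the complexity in terms of the worst primary component.

**Theorem 2.5:** *Let $E\ge d$. Suppose that the binomial ideal $I$ has a primary decomposition in which every component $\mathfrak q$ contains $x_i^E$ for each variable $x_i\in\sqrt{\mathfrak q}$. Then $I$ has complexity at most $E^{18n^4}$.*

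*Proof:* For a component $\mathfrak q$, put $V=\{i\mid x_i\notin\sqrt{\mathfrak q}\}$. Then $\mathfrak qR_V\cap R=\mathfrak q$, so
$$J_E\subseteq Q_V\subseteq\mathfrak q.$$
Thus $J_E=I$, and Lemma 2.1 applies. ∎

**Corollary 2.6:** *If a binomial ideal $I$ does not have complexity at most $d^{2^{cn}}$, where $c>0$, then*
$$\ell(I)+1>\frac{cn}{\log_2(18n^4)}.$$
*If moreover $2^{cn}\ge18n^4$, then every primary decomposition of $I$ has a component modulo which some variable is nilpotent of order greater than $d^{2^{cn}/(18n^4)}$.* ∎

In particular, the Mayr-Meyer ideals, with the degree of the generators fixed, have chains of associated primes of length at least a constant times $n/\log n$. Theorem 2.3 shows that their components of lower tier cannot account for the doubly exponential behavior.

## 3. Examples with few associated primes

In this section we show that the dependence on $\ell(I)$ has the right form. We nest subroutines as in [MM]. Each subroutine, however, raises the exponent to the $m$th power, using a chain of relations modeled on the standard examples for the effective Nullstellensatz (see [Ko]). Added monomial relations make the associated primes easy to locate.

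Fix integers $m\ge2$, $r\ge1$ and $e_0\ge1$, and define
$$e_j=e_{j-1}^2(e_{j-1}+1)^{m-2}.$$
Then $e_r\ge e_0^{m^r}$. Let
$$S=k[\,y,u_{ji}\mid j=1,\dots,r;\ i=1,\dots,m\,].$$
Call $u_{j1},\dots,u_{jm}$ *block $j$*, and regard $y$ as block $r+1$.

We construct $S$-modules by generators and relations. Each generator has a *level*. A generator of level $j$ is declared to be annihilated by all variables in blocks $1,\dots,j-1$.

A *$j$-link* is a quadruple $(A,\alpha;B,\beta)$ of the following kind. Each of $\alpha,\beta$ is a generator of level greater than $j$, multiplied by at most one variable. The monomials $A,B$ are coprime and of degree at most $m$. Together they involve at most two variables, all from blocks beyond $j$. The *relation* of the link is
$$A^{e_j}\alpha=B^{e_j}\beta.$$

Start with two generators $s,f$ of level $r+1$, and the single $r$-link $(1,s;y,f)$. For $j=r,\dots,1$, each $j$-link $(A,\alpha;B,\beta)$ gives rise to one new generator $p$ of level $j$ and to the following $m+1$ links of index $j-1$, where $u_i=u_{ji}$:
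$$
\begin{aligned}
&(1,\alpha;\ u_1^m,p),\\
&(A,u_1p;\ B,u_2p),\\
&(u_i,u_ip;\ u_1,u_{i+1}p),\qquad i=2,\dots,m-1,\\
&(u_1^{m-1}u_m,p;\ 1,\beta).
\end{aligned}
$$

Let $M_j$ be the module with the generators of level greater than $j$, their annihilation relations, and the relations of all $j$-links. Thus $M_r\cong k[y]f$, with $s=y^{e_r}f$.

For a $j$-link with $j\ge1$, write $e=e_{j-1}$. Let $\mathfrak c$ be the ideal generated by blocks $1,\dots,j-1$ and by
$$A^eu_1-B^eu_2,\qquad u_i^{e+1}-u_1^eu_{i+1}\quad(i=2,\dots,m-1).$$
Put
$$a=u_1^{me},\qquad b=u_1^{(m-1)e}u_m^e,\qquad\mathfrak a=\mathfrak c+(a,b).$$
Finally, set $\omega_1=0$ and $\omega_i=e(e+1)^{i-2}$ for $i\ge2$, so that $e_j=e\omega_m$.

**Lemma 3.1:** *For $j=1,\dots,r$ there is an exact sequence*
$$0\longrightarrow M_j\longrightarrow M_{j-1}\longrightarrow\bigoplus_{j\text{-links}}S/\mathfrak a\longrightarrow0,$$
*where the first map sends each generator to itself. The same holds if the relation $yf=0$ is added to all the modules.*

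*Proof:* Let $P$ be the module defined like $M_j$, but without the link relations. It is annihilated by blocks $1,\dots,j$. The module $M_{j-1}$ is obtained from $P$ by adding one summand $(S/\mathfrak c)p$ for each $j$-link and imposing $\alpha=ap$ and $\beta=bp$.

So the cokernel of $P\to M_{j-1}$ is $\bigoplus S/\mathfrak a$. Its kernel is generated by the elements $g\alpha+h\beta$ with $ga+hb\in\mathfrak c$, as the link varies. We must show that, for each link, these are exactly the multiples of $A^{e_j}\alpha-B^{e_j}\beta$.

First, modulo $\mathfrak c$,
$$A^{\omega_i}u_1^{(i-2)e+1}\equiv B^{\omega_i}u_1^{(i-2)e}u_i\qquad(i=2,\dots,m).$$
The case $i=2$ is a generator of $\mathfrak c$. To pass from $i$ to $i+1$, apply the congruence for $i$ a total of $e+1$ times, and then use $u_i^{e+1}\equiv u_1^eu_{i+1}$. Applying the congruence for $i=m$ a total of $e$ times gives
$$A^{e_j}a\equiv B^{e_j}b.$$

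Conversely, let $ga+hb\in\mathfrak c$. Obtain $g_0,h_0$ from $g,h$ by setting blocks $1,\dots,j$ equal to zero. Then $g\alpha+h\beta=g_0\alpha+h_0\beta$ in $P$. The ideal $\mathfrak c$ is homogeneous for the degree in block $j$, and $a,b$ have the same degree. Hence $g_0a+h_0b\in\mathfrak c$.

Now send the earlier blocks to zero and $u_i$ to $(A/B)^{\omega_i}$. This substitution kills $\mathfrak c$, and it yields
$$g_0B^{e_j}+h_0A^{e_j}=0.$$
Since $A$ and $B$ are coprime, $(g_0,h_0)$ is a multiple of $(A^{e_j},-B^{e_j})$.

The proof is unchanged if $yf=0$ is imposed on $P$. ∎

**Lemma 3.2:** *Every associated prime of $\mathfrak a$ is generated by blocks $1,\dots,j-1$, by $u_1,\dots,u_{m-1}$, and by a subset of the set consisting of $u_m$ and the variables of $AB$.*

*Proof:* The variable $u_1$ is nilpotent modulo $\mathfrak a$, and hence so are $u_2,\dots,u_{m-1}$.

Give the variables outside block $j$ linearly independent degrees. Give $u_1$ one further independent degree, and set
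$$\deg u_i=\deg u_1+\omega_i(\deg A-\deg B).$$
The ideal $\mathfrak a$ is homogeneous for this grading by a free abelian group, so its associated primes are homogeneous.

The variables other than $u_1,\dots,u_{m-1}$ have linearly independent degrees. Therefore a homogeneous prime containing $u_1,\dots,u_{m-1}$ is generated by variables. A variable that does not occur in the generators of $\mathfrak a$ is a non-zerodivisor modulo $\mathfrak a$, and so lies in no associated prime. ∎

It remains to turn $M_0$ into an ideal. The number of its generators is
$$\nu=2+\frac{(m+1)^r-1}{m}\le(m+1)^r.$$
Let $R=S[\sigma,\tau]$, which has $n=mr+3$ variables. Identify the generators of $M_0$ with the $\nu$ monomials of degree $\nu-1$ in $\sigma,\tau$, taking
$$s=\tau^{\nu-1},\qquad f=\sigma\tau^{\nu-2}.$$
Let $I$ be generated by $(\sigma,\tau)^\nu$ and the relations of $M_0$, and let $I'=I+(yf)$. Both ideals are generated by binomials of degree at most $me_0+\nu$.

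As an $S$-module, $R/I$ is the direct sum of a free module and $M_0$. The same holds for $R/I'$, with $yf=0$ imposed on $M_0$. Since $\sigma$ and $\tau$ are nilpotent in both rings, the associated primes over $R$ are those over $S$, with $\sigma$ and $\tau$ adjoined.

By Lemmas 3.1 and 3.2, every associated prime of $I$ or $I'$ appears in the following table. The prime coming from $M_r$ is in the second row, with $j=r$.

| prime | height |
|---|---|
| $(\sigma,\tau)$ | $2$ |
| $(\sigma,\tau)+(\text{blocks }1,\dots,j-1)+(u_{j1},\dots,u_{j,m-1})+(Z)$, where $1\le j\le r$ and $Z$ is a subset of $\{u_{jm}\}\cup\{\text{variables of }AB\}$ for some $j$-link | between $jm+1$ and $jm+4$ |

**Theorem 3.3:** *Let $m\ge2$, $r\ge1$, $n=mr+3$ and $d\ge4(m+1)^r$. Over any field there are ideals $I$ and $I'$ in $n$ variables, generated by binomials of degree at most $d$, with the following properties.*

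1. *Each has at most $4n^2$ associated primes, all generated by variables, and $\ell(I),\ell(I')\le4r+1$.*
2. *For a lexicographic order, every Gröbner basis of $I$ has an element of degree at least $(d/2m)^{m^r}$.*
3. *The ideal $I'$ contains a monomial of degree at most $d$ such that every expression of it in the given generators has a coefficient of degree at least $(d/2m)^{m^r}-1$.*

*Proof:* Use the construction above with $e_0=\lceil d/2m\rceil$. Then $me_0+\nu\le d$ and $e_r\ge(d/2m)^{m^r}$.

For each $j\ge1$, the $j$-links have at most $1+m(r-j)\le mr$ distinct pairs $(A,B)$. So the table lists at most $8mr^2+1\le4n^2$ primes, and they have at most $4r+1$ distinct heights. This proves (1).

For (2), use a lexicographic order in which $\sigma$ is the largest variable and $\tau$ the next. The ideal $I$ contains $y^{e_r}f-s$, whose initial monomial is $y^{e_r}f$. It is homogeneous for the degree in $\sigma,\tau$, and it is zero in degrees less than $\nu-1$. Hence a Gröbner basis must contain an element with initial monomial $y^cf$, for some $c\le e_r$.

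The homogeneous part of that element of degree $\nu-1$ has the form $gf+hs$, with $g,h\in S$ and with $y^c$ the initial monomial of $g$. By Lemma 3.1, $gf+hs=0$ in $M_r\cong k[y]f$. After all $u_{ji}$ are set equal to zero, $g$ is therefore a nonzero multiple of $y^{e_r}$. Thus $c\ge e_r$.

For (3), note that $s\in I'$, because $s\equiv y^{e_r}f$ modulo $I$. Suppose that $s\equiv h\,yf$ modulo $I$. Let $h_0\in k[y]$ be obtained from $h$ by setting all other variables equal to zero. Taking the part of degree $\nu-1$ in $\sigma,\tau$ and applying Lemma 3.1 gives $s=h_0yf$ in $M_r$. Hence $h_0=y^{e_r-1}$, so $\deg h\ge e_r-1$. ∎

For $m=3$, the exponent of $d/6$ is $3^{(n-3)/3}$. These ideals are therefore doubly exponential, although they have only polynomially many associated primes. For larger $m$ they show that Theorem 2.4 is optimal up to the constant multiplying $\ell\log n$.

**Corollary 3.4:** *Let $\gamma(n,\ell)$ be the infimum of the numbers $\gamma$ such that, for all large $d$, every ideal $I$ in $n$ variables generated by binomials of degree at most $d$, with $\ell(I)\le\ell$, has complexity at most $d^\gamma$. If $5\le\ell\le\sqrt n$, then*
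$$n^{\ell/16}\le\gamma(n,\ell)\le n^{6\ell}.$$

*Proof:* Here $n\ge25$, so Theorem 2.4 gives
$$\gamma(n,\ell)\le(18n^4)^{\ell+1}\le n^{5(\ell+1)}\le n^{6\ell}.$$
For the lower bound, take $r=\lfloor(\ell-1)/4\rfloor$ and $m=\lceil\sqrt n\,\rceil$. Then $r\ge\ell/8$, $4r+1\le\ell$ and $mr+3\le n$. Theorem 3.3, with unused variables adjoined, gives $\gamma(n,\ell)\ge m^r\ge n^{\ell/16}$. ∎

## References

[BM] D. Bayer and D. Mumford, What can be computed in algebraic geometry?, in *Computational Algebraic Geometry and Commutative Algebra*, Sympos. Math. 34, Cambridge Univ. Press, 1993, 1-48.

[BS] D. Bayer and M. Stillman, On the complexity of computing syzygies, *J. Symbolic Comput.* **6** (1988), 135-147.

[CD] G. Caviglia and A. De Stefani, Linearly presented modules and bounds on the Castelnuovo-Mumford regularity of ideals, arXiv:2104.13129.

[DFGS] A. Dickenstein, N. Fitchas, M. Giusti and C. Sessa, The membership problem for unmixed polynomial ideals is solvable in single exponential time, *Discrete Appl. Math.* **33** (1991), 73-94.

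[Du] T. Dubé, The structure of polynomial ideals and Gröbner bases, *SIAM J. Comput.* **19** (1990), 750-775.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[ES] D. Eisenbud and B. Sturmfels, Binomial ideals, *Duke Math. J.* **84** (1996), 1-45.

[H] G. Hermann, Die Frage der endlich vielen Schritte in der Theorie der Polynomideale, *Math. Ann.* **95** (1926), 736-788.

[KaM] T. Kahle and E. Miller, Decompositions of commutative monoid congruences and binomial ideals, *Algebra Number Theory* **8** (2014), 1297-1364.

[K] J. Koh, Ideals generated by quadrics exhibiting double exponential degrees, *J. Algebra* **200** (1998), 225-245.

[Ko] J. Kollár, Sharp effective Nullstellensatz, *J. Amer. Math. Soc.* **1** (1988), 963-975.

[KM] U. Koppenhagen and E. Mayr, An optimal algorithm for constructing the reduced Gröbner basis of binomial ideals, *J. Symbolic Comput.* **28** (1999), 317-338.

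[MM] E. Mayr and A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, *Adv. Math.* **46** (1982), 305-329.

[MR] E. Mayr and S. Ritscher, Dimension-dependent bounds for Gröbner bases of polynomial ideals, *J. Symbolic Comput.* **49** (2013), 78-94.

[MT] E. Mayr and S. Toman, Complexity of membership problems of different types of polynomial ideals, in *Algorithmic and Experimental Methods in Algebra, Geometry, and Number Theory*, Springer, 2017.

[R] C. Rackoff, The covering and boundedness problems for vector addition systems, *Theoret. Comput. Sci.* **6** (1978), 223-231.

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[STV] B. Sturmfels, N. V. Trung and W. Vogel, Bounds on degrees of projective schemes, *Math. Ann.* **302** (1995), 417-432.

[S1] I. Swanson, The minimal components of the Mayr-Meyer ideals, *J. Algebra* **267** (2003), 127-155.

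[S2] I. Swanson, On the embedded primes of the Mayr-Meyer ideals, *J. Algebra* **275** (2004), 143-190; arXiv:math/0209344.

[Y] C. Yap, A new lower bound construction for commutative Thue systems with applications, *J. Symbolic Comput.* **12** (1991), 1-27.
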